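\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\smin}{s_{\min}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\cond}{cond}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Turing's threshold for large random matrices]{Turing's diffusive
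threshold and diagonal stability radii for large non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real $n\times n$ matrix with centered i.i.d.\ entries of variance
$1/n$ and a finite fourth moment. For $\lambda>1$, the matrix $X-\lambda I$ is
May's model for the Jacobian of a large stable system. We study how different the
diffusivities of the $n$ species must be for diffusion to destabilize this
system. We prove that, as $n\to\infty$ and then $\lambda\downarrow1$, the least
ratio of diffusivities that produces a Turing instability is
$1+(2\pi+o(1))\sqrt{\lambda^2-1}$, whatever the law of the entries. Two
diffusivities, assigned by an explicit sign rule, are asymptotically optimal.

This follows from sharp asymptotics for diagonal stability radii: near the edge
of the circular law, the smallest destabilizing real diagonal perturbation is
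$\pi/2$ times the smallest unstructured one, and the factor is $4/\pi$ for complex
diagonal perturbations. The main step is to show that all approximate left and
right eigenvectors at the edge have jointly Gaussian empirical distributions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Turing \cite{Tur52} discovered that an equilibrium of a reacting system can be
stable when the system is well mixed and unstable when its species diffuse. This
cannot happen if all the diffusivities are equal. The least ratio of
diffusivities for which it does happen is called the \emph{diffusive threshold}.
For two species it has a closed form, and it is close to one only for finely
tuned kinetics; see Pearson and Horsthemke \cite{PH89}. For many species,
conditions are known under which \emph{some} choice of diffusivities is
destabilizing \cite{SMM00,VC23}, and the symmetric part of the Jacobian must have
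a positive eigenvalue \cite{NCM02}. These criteria do not give the size of the
threshold.

Haas and Goldstein \cite{HG21} stated as an open problem the determination of
this size for generic systems. They proposed to model a generic Jacobian by a
random matrix, as May \cite{May72} did for ecosystems, and found numerically that
the threshold tends to decrease as the number of species grows from two to six.
Baron and Galla \cite{BG20} studied diffusion-driven instability of large random
systems by methods of statistical physics. In their model the instability comes
from a prescribed trophic structure, and the diffusivities do not depend on the
random interactions.

For deformations that are independent of the noise, the location of the extreme
eigenvalues is well understood \cite{Tao13,BC16}. The diffusive threshold,
however, is an infimum over diagonal matrices chosen \emph{after} the Jacobian is
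drawn. It belongs to the family of structured stability radii of robust control
\cite{Doy82,HP86}, whose real versions are NP-hard to compute in general
\cite{PR93}. The closest rigorous result that we know is the asymptotics of the
resolvent norm of the circular operator, due to Haagerup, Kemp and Speicher
\cite{HKS10}. It describes unstructured perturbations, and thus gives only a lower
bound for diagonal ones.

In this paper we answer the question of Haas and Goldstein for May's model, in
the stable phase near the stability boundary. We find the exact exponent and the
exact constant, and we show that both are universal. The bound that comes from
\cite{HKS10} turns out to be off by exactly $\pi/2$. Two limits of the result
should be kept in mind. The constant is obtained as the stability margin tends to
zero, after $n\to\infty$. Also, our Jacobian is stable because of its
self-regulation term, whereas \cite{HG21} samples small matrices and retains the
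stable ones.

The proof rests on a description of all the vectors that are almost fixed by $X$
or by its transpose. It is a non-Hermitian counterpart of the theorem of
Backhausz and Szegedy \cite{BSz19} on almost eigenvectors of random regular
graphs. Their proof uses entropy inequalities. Ours combines the net argument of
Milman's proof of Dvoretzky's theorem \cite{Mil71} with Lindeberg's method for
free energies \cite{Cha05,KM11}.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $\langle u,v\rangle=u^*v$. The Euclidean and
operator norms are both denoted by $\|\cdot\|$. For a square matrix $M$, let
$\alpha(M)$ be the largest real part of an eigenvalue and $\smin(M)$ the least
singular value. We shorten $zI-M$ to $z-M$. The principal submatrix and the
subvector with indices in $\cI$ are $M_\cI$ and $x_\cI$. If $D$ is positive
definite, $\cond(D)$ is the ratio of its largest to its smallest eigenvalue. We
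put $\ph(z)=z/|z|$ for $z\ne0$ and $\ph(0)=1$. The abbreviation w.h.p.\ means
``with probability tending to one as $n\to\infty$'', all other parameters being
fixed. Finally, $\inf\emptyset=\infty$.

\subsection{Main results}

\subsubsection{The model}
Let $X=n^{-1/2}(A_{ij})_{i,j\in[n]}$. The following assumption is in force
throughout.

\begin{ass}\label{ass}
The $A_{ij}$ are independent copies of a real random variable $\xi$, which does
not depend on $n$ and satisfies $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^4<\infty$.
\end{ass}

Fix $\lambda>1$. Then $\alpha(X-\lambda)<0$ w.h.p., which is May's criterion. In
the linearized reaction--diffusion system
$\partial_tw=(X-\lambda)w+D\Delta w$, the mode of wave number $k$ is governed by
$X-\lambda-k^2D$. Since $\cond(k^2D)=\cond(D)$, we absorb $k^2$ into $D$ and
define the diffusive threshold as
\[
\cT_n(\lambda)=\inf\left\{\cond(D):\ D\text{ diagonal and positive definite},\
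\alpha(X-\lambda-D)\ge0\right\}.
\]
Requiring $\alpha>0$ gives the same infimum, because $D$ may be replaced by $D-t$
with $t>0$ small. We define $\cT^\sym_n(\lambda)\le\cT_n(\lambda)$ in the same
way, with $D$ ranging over all real symmetric positive definite matrices. This
amounts to allowing cross-diffusion.

\subsubsection{The diffusive threshold}

\begin{thm}\label{thm:turing}
For every $\gamma>0$ there exists $\varepsilon_0>0$, depending only on $\gamma$,
such that for every $\lambda\in(1,1+\varepsilon_0]$,
\[
\PP\left\{\left|\frac{\cT_n(\lambda)-1}{\sqrt{\lambda^2-1}}-2\pi\right|\le\gamma
\right\}\xrightarrow[n\to\infty]{}1 .
\]
\end{thm}

The problem with cross-diffusion is much simpler. It reduces to known results on
singular values, and can be solved for every $\lambda$.

\begin{prop}\label{prop:cross}
If $1<\lambda<\sqrt2$, then
\[
\cT^\sym_n(\lambda)\xrightarrow[n\to\infty]{\PP}
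\left(\frac{1+\sqrt{\lambda^2-1}}{1-\sqrt{\lambda^2-1}}\right)^2 .
\]
If $\lambda\ge\sqrt2$, then $\cT^\sym_n(\lambda)\to\infty$ in probability.
\end{prop}

Thus cross-diffusion replaces the constant $2\pi$ by $4$.
Proposition~\ref{prop:cross} is proved in Section~\ref{sec:cross}.

\subsubsection{Diagonal stability radii}
For $\mu>1$ and $\mathbb K\in\{\R,\C\}$, set
\[
r_n^{\mathbb K}(\mu)=\min\left\{\|E\|:\ E\in\mathbb K^{n\times n}\text{ diagonal},\
\alpha(X+E)\ge\mu\right\},
\]
and define $r_n^\sym(\mu)$ likewise with $E$ real symmetric. We also single out
one direction of perturbation. Choose measurably real unit vectors $u,v$ with
$(\mu-X)u=\smin(\mu-X)\,v$, and put
\begin{equation}\label{eq:sign}
S=\diag\big(\ph(u_j)\ph(v_j)\big)_{j\in[n]},\qquad
\widehat r_n(\mu)=\inf\{t>0:\ \det(\mu-X-tS)=0\}.
\end{equation}
Clearly $r_n^\R\le\widehat r_n$. The scale of these quantities is given by the
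function
\begin{equation}\label{eq:s}
s(r)=\sqrt{\frac{(a-3)^3}{8(a-1)}},\qquad a=\sqrt{1+8r^2},\quad r\ge1,
\end{equation}
which satisfies $s(1+t)\sim\sqrt{32/27}\;t^{3/2}$ as $t\downarrow0$.

\begin{thm}\label{thm:radius}
For every $\gamma>0$ there exists $\varepsilon_1>0$, depending only on $\gamma$,
such that for every $\mu\in(1,1+\varepsilon_1]$, w.h.p.,
\[
\frac\pi2-\gamma\le\frac{r_n^\R(\mu)}{s(\mu)}\le\frac{\widehat r_n(\mu)}{s(\mu)}
\le\frac\pi2+\gamma
\qquad\text{and}\qquad
\left|\frac{r_n^\C(\mu)}{s(\mu)}-\frac4\pi\right|\le\gamma .
\]
\end{thm}

Equivalently, by changing each diagonal entry of $X$ by a real number of modulus
at most $\eta$, one can move the rightmost eigenvalue to
$1+(\frac32+o(1))(\eta/\pi)^{2/3}$ and no further, as $n\to\infty$ and then
$\eta\downarrow0$. Theorem~\ref{thm:radius} is proved in
Section~\ref{sec:radius}.

\begin{proof}[Proof of Theorem~\ref{thm:turing} given Theorem~\ref{thm:radius}]
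Write a positive definite $D$ as $m-E$, where $m$ is the midpoint of its extreme
eigenvalues. Then $\cond(D)=(m+\|E\|)/(m-\|E\|)$. Conversely, if $E$ is symmetric
and $\|E\|<m$, then $m-E$ is positive definite and its condition number is at most
this ratio. Therefore
\begin{equation}\label{eq:Theta}
\cT_n(\lambda)=\frac{1+\Theta_n}{(1-\Theta_n)_+},\qquad
\Theta_n=\inf_{m>0}\frac{r_n^\R(\lambda+m)}{m}.
\end{equation}
Let $\theta(\lambda)=\inf_{m>0}s(\lambda+m)/m$. Lemma~\ref{lem:s} below shows that
$\theta(\lambda)\sim2\sqrt{\lambda^2-1}$ as $\lambda\downarrow1$. It is thus
enough to prove that, for $\gamma\in(0,1/2)$ and $\lambda$ close enough to $1$, we
have $|\Theta_n/\theta(\lambda)-\pi/2|\le2\gamma$ w.h.p.

For the upper bound, take $m=2(\lambda-1)$. Then
$s(\lambda+m)/m\sim2\sqrt{2(\lambda-1)}\sim\theta(\lambda)$, and
Theorem~\ref{thm:radius} applies at $\mu=\lambda+m$.

For the lower bound, note that $r_n^\R$ is nondecreasing and that $s$ is
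continuous. Applying Theorem~\ref{thm:radius} on a finite grid, we get w.h.p.\
$r_n^\R(\mu)\ge(\pi/2-2\gamma)s(\mu)$ for all
$\mu\in[\lambda,1+\varepsilon_1]$. This handles the values of $m$ with
$\lambda+m\le1+\varepsilon_1$. For the others, \eqref{eq:rsym} below and the
convexity of $s$ give w.h.p.
\[
\frac{r_n^\R(\lambda+m)}m\ge\frac{s(\lambda+m)}{2(\lambda+m-1)}
\ge\frac{s(1+\varepsilon_1)}{2\varepsilon_1}.
\]
The right-hand side does not depend on $\lambda$, so it exceeds
$2\theta(\lambda)$ when $\lambda$ is close to $1$.
\end{proof}

\begin{rem}
The proof exhibits an asymptotically optimal choice:
$D=2(\lambda-1)I-\widehat r_n(\mu)S$, where $\mu=3\lambda-2$ and $S$ is given by
\eqref{eq:sign}. It has only two distinct entries. Species $j$ is slow if
$u_jv_j>0$ and fast if $u_jv_j<0$. The matrix $X-\lambda-D$ is singular, so the
marginal mode is stationary. Since the lower bound covers non-real eigenvalues as
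well, oscillatory instabilities cannot lower the threshold at leading order.
\end{rem}

\subsubsection{Approximate eigenvectors at the edge}
For $w\in\R^n$, let
\[
\Phi_n(w)=\left|\frac1n\sum_{j=1}^ne^{i\sqrt n\,w_j}-e^{-\|w\|^2/2}\right|.
\]
This compares the characteristic function of the empirical law of the
$\sqrt n\,w_j$ with that of $\mathcal N(0,\|w\|^2)$.

\begin{thm}\label{thm:gauss}
For all $K,\gamma>0$ there exists $\tau=\tau(K,\gamma)>0$, not depending on the
law of $\xi$, such that the following holds w.h.p. For all $u,v\in\R^n$,
\[
\|u\|^2+\|v\|^2\le K^2\quad\text{and}\quad\|u-Xu\|^2+\|v-X^Tv\|^2\le\tau^2
\qquad\Longrightarrow\qquad\Phi_n(u+v)\le\gamma .
\]
\end{thm}

The vectors concerned fill balls of dimension proportional to $n$. The uniformity
over $u$ and $v$ is what allows us to treat perturbations that depend on $X$.
Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:gauss}.

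\section{Proof of Proposition \ref{prop:cross}}\label{sec:cross}

\subsection{Singular values of $z-X$}
We shall use the following known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \cite{YBK88} $\|X\|\to2$ in probability.
\item \cite{Bai97,DS07}, \cite[Proposition 3.1]{BYY14} For each $z\in\C$, the
empirical law of the singular values of $z-X$ converges weakly, in probability, to
a measure $\nu_{|z|}$ that does not depend on the law of $\xi$. One has
$\nu_1(\{0\})=0$. For $r>1$, the least point of the support of $\nu_r$ is $s(r)$.
\item \cite{AEKN19} If $\xi$ is bounded, $|z|>1$ and $\delta>0$, then
$\smin(z-X)\ge s(|z|)-\delta$ w.h.p.
\end{enumerate}
\end{prop}

Item (c) is the absence of outliers for Hermitian Kronecker matrices, applied to
the Hermitization of $z-X$; see also \cite{BS12}.

\begin{lem}[Smoothing]\label{lem:smooth}
For every $\delta>0$, one can couple $X$ with a matrix
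$X'=n^{-1/2}(\psi(g_{ij}))$ satisfying Assumption~\ref{ass}, in such a way that
$\|X-X'\|\le\delta$ w.h.p. Here the $g_{ij}$ are independent standard Gaussian
variables, and $\psi$ is bounded and Lipschitz.
\end{lem}

\begin{proof}
By the quantile coupling we may write $A_{ij}=q(g_{ij})$, with $q$ in the space
$L^4$ of the Gaussian measure. Approximate $q$ in this space by a bounded
Lipschitz function, then center and normalize the latter. We obtain $\psi$ such
that $(q-\psi)(g_{11})$ is centered, has a finite fourth moment and has standard
deviation at most $\delta/3$. Now apply Proposition~\ref{prop:known}(a) to a
multiple of $X-X'$.
\end{proof}

\begin{lem}\label{lem:smin}
For $|z|>1$, the two least singular values of $z-X$ converge in probability to
$s(|z|)$. Moreover, for each $r>1$,
\[
\sup_{|z|\ge r}\left|\frac{\smin(z-X)}{s(|z|)}-1\right|
\xrightarrow[n\to\infty]{\PP}0 .
\]
\end{lem}

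\begin{proof}
For fixed $z$, the upper bound follows from Proposition~\ref{prop:known}(b), and
the lower bound from Proposition~\ref{prop:known}(c) and Lemma~\ref{lem:smooth}.
The convergence is locally uniform because $z\mapsto\smin(z-X)$ is $1$-Lipschitz.
For large $|z|$, use $\big|\smin(z-X)-|z|\big|\le\|X\|$ and $s(|z|)/|z|\to1$.
\end{proof}

\subsection{The threshold with cross-diffusion}

\begin{lem}\label{lem:s}
The function $s$ is increasing and convex, with $s(1)=0$. Moreover,
\[
\theta(\lambda):=\inf_{m>0}\frac{s(\lambda+m)}m=
\begin{cases}2\sqrt{\lambda^2-1}/\lambda^2&\text{if }1<\lambda<\sqrt2,\\
1&\text{if }\lambda\ge\sqrt2 .\end{cases}
\]
\end{lem}

\begin{proof}
Differentiating \eqref{eq:s} and $r^2=(a^2-1)/8$ with respect to $a$, we find
\[
\frac{rs'(r)}{s(r)}=\frac{a+1}{a-3},\qquad
s'(r)^2=\frac{(a-3)(a+1)}{(a-1)^2}=1-\frac4{(a-1)^2}.
\]
Hence $s'$ increases from $0$ to $1$. The tangent to $s$ at $r$ meets the
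horizontal axis at $\lambda=4r/(a+1)$. Here $\lambda^2=2(a-1)/(a+1)$, which runs
through $(1,2)$ as $r$ runs through $(1,\infty)$. For this $\lambda$, convexity
gives $\theta(\lambda)=s'(r)=2\sqrt{\lambda^2-1}/\lambda^2$. The case
$\lambda\ge\sqrt2$ follows because $\theta$ is nondecreasing and at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
If $z$ is an eigenvalue of $X+E$, then $\|E\|\ge\smin(z-X)$. In the other
direction, let $u,v$ be as in \eqref{eq:sign}, and let $Q$ be a symmetric
orthogonal matrix with $Qu=v$ (a reflection, or the identity). Then $\mu$ is an
eigenvalue of $X+\smin(\mu-X)Q$. Therefore
\[
\inf_{\Re z\ge\mu}\smin(z-X)\le r_n^\sym(\mu)\le\smin(\mu-X).
\]
By Lemma~\ref{lem:smin} and the monotonicity of $s$, for each $\lambda>1$,
\begin{equation}\label{eq:rsym}
\sup_{\mu\ge\lambda}\left|\frac{r_n^\sym(\mu)}{s(\mu)}-1\right|
\xrightarrow[n\to\infty]{\PP}0 .
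\end{equation}
The identity \eqref{eq:Theta} also holds for $\cT_n^\sym$ and $r_n^\sym$, and the
corresponding $\Theta_n$ converges to $\theta(\lambda)$. If $\lambda<\sqrt2$ and
$b=\sqrt{\lambda^2-1}$, then $\theta=2b/(1+b^2)$, so that
$(1+\theta)/(1-\theta)=(1+b)^2/(1-b)^2$. If $\lambda\ge\sqrt2$, then $\theta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

We write $y=(u,v)\in\R^{2n}$ and set
\[
H=\begin{pmatrix}0&I-X^T\\ I-X&0\end{pmatrix},\qquad\Phi(y)=\Phi_n(u+v).
\]
The hypotheses of the theorem read $\|y\|\le K$ and $\|Hy\|\le\tau$. The function
$\Phi_n$ is $2$-Lipschitz, so $\Phi$ is $3$-Lipschitz. Also, $\|H\|\le4$ w.h.p.
For $\cJ\subset[n]$, write $y_{[\cJ]}=(u_\cJ,v_\cJ)$, and let $H_{[\cJ]}$ be the
corresponding principal submatrix of $H$. We use freely the standard bounds on
nets and the concentration of Lipschitz functions on the sphere and in Gaussian
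space \cite[Chapters 4 and 5]{Ver18}.

\subsection{The Gaussian case}
With a view to the comparison argument, we allow a few coordinates of $Hy$ to be
uncontrolled.

\begin{lem}\label{lem:ginibre}
Let $\xi$ be Gaussian. For all $K,\gamma>0$ there exist $\tau_1,\delta>0$ such
that w.h.p.\ the following holds. If $\|y\|\le K$, and if some $\cJ\subset[n]$
with $|\cJ|\ge(1-\delta)n$ satisfies
\[
\|(Hy)_{[\cJ]}\|\le\tau_1\qquad\text{and}\qquad\|y_{[\cJ^c]}\|\le\tau_1,
\]
then $\Phi(y)\le\gamma$.
\end{lem}

\begin{proof}
\textbf{Step 1: random subspaces.}
Let $w$ be uniform on the sphere of radius $\rho\le2K$ in $\R^N$. Writing
$w=\rho g/\|g\|$ with $g$ Gaussian, we see that $\E\Phi_N(w)\to0$ uniformly in
$\rho$. By concentration on the sphere there is $c=c(K,\gamma)>0$ such that
$\PP\{\Phi_N(w)>\gamma/4\}\le e^{-2cN}$ for large $N$.

Call a subspace $F\subset\R^N$ \emph{good} if $\Phi_N\le\gamma/2$ on its ball of
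radius $2K$. This ball has a $\gamma/8$-net with at most
$(1+32K/\gamma)^{\dim F}$ points. Hence there is $\kappa=\kappa(K,\gamma)\in(0,1)$
such that, for large $N$, every random subspace $F$ with a rotation invariant law
satisfies
\begin{equation}\label{eq:good}
\PP\{\dim F\le\kappa N\text{ and }F\text{ is not good}\}\le e^{-cN}.
\end{equation}

\textbf{Step 2: spectral subspaces.}
Choose $t>0$ with $\nu_1([0,t])<\kappa/8$. Then w.h.p.\ $H$ has at most
$\kappa n/4$ eigenvalues in $[-t,t]$. Let $\delta\le\kappa/8$ and
$N=|\cJ|\ge(1-\delta)n$. Let $W_\cJ$ be the spectral subspace of $H_{[\cJ]}$
associated with $[-t,t]$, and let $F_\cJ\subset\R^\cJ$ be its image under
$(u,v)\mapsto u+v$. By Cauchy interlacing, w.h.p., for all such $\cJ$,
\[
\dim F_\cJ\le\kappa n/4+2\delta n\le\kappa N .
\]
The law of $X_\cJ$ is invariant under orthogonal conjugation, so the law of
$F_\cJ$ is rotation invariant. If $\delta$ is small, there are at most $e^{cn/4}$
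sets $\cJ$. By \eqref{eq:good}, w.h.p.\ all the $F_\cJ$ are good.

\textbf{Step 3: conclusion.}
Let $y$ and $\cJ$ be as in the statement. As $\|H\|\le4$, we have
$\|H_{[\cJ]}y_{[\cJ]}\|\le5\tau_1$. So $y_{[\cJ]}$ is within $5\tau_1/t$ of its
projection $(u',v')$ on $W_\cJ$. The vector $w=u'+v'\in F_\cJ$ has norm at most
$2K$, whence $\Phi_N(w)\le\gamma/2$. Extending $w$ by zeros to $\R^n$, we have
\[
|\Phi_n(w)-\Phi_N(w)|\le2\delta+\big(\sqrt{n/N}-1\big)\|w\|\le2\delta(1+K).
\]
Altogether,
$\Phi(y)\le\gamma/2+2\delta(1+K)+3(\tau_1+5\tau_1/t)$. This is at most $\gamma$
if $\delta$ and $\tau_1$ are small.
\end{proof}

\subsection{Large coordinates}
We return to a general law.

\begin{lem}\label{lem:deloc}
For all $K,\beta>0$ there exist $\tau_2=\tau_2(K,\beta)>0$ and $L\ge1$ such that
w.h.p.\ the following holds. If $\|y\|\le K$ and $\|Hy\|\le\tau_2$, then the
coordinates of $y$ of modulus larger than $L/\sqrt n$ form a vector of norm at
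most $\beta$. Only $L$ depends on the law of $\xi$.
\end{lem}

\begin{proof}
Put $\omega=\beta^2/(32K^2)$. Choose $t>0$ with $\nu_1([0,2t])<\omega$, and set
$\tau_2=t\beta/4$. Let $X'$ be given by Lemma~\ref{lem:smooth} with accuracy
$\tau_2/K$, and define $H'$ from $X'$. Then w.h.p.\ the vectors $y$ of the
statement satisfy $\|H'y\|\le2\tau_2$. Let $f:\R\to[0,1]$ be even,
$(1/t)$-Lipschitz, equal to $1$ on $[-t,t]$ and zero outside $[-2t,2t]$. Put
$P=f(H')$. Since $|1-f(x)|\le|x|/t$,
\begin{equation}\label{eq:Py}
\|y-Py\|\le\beta/2 .
\end{equation}

As $f$ is even, $P$ is block diagonal, and its two blocks have the same trace. The
expectation of each block commutes with all permutation matrices. It therefore has
the form $pI+q\,\mathbf 1\mathbf 1^T/n$, and its eigenvalues $p$ and $p+q$ lie in
$[0,1]$. In particular $q\le1$. Taking the trace and using
Proposition~\ref{prop:known}(b), we get $p\le\omega$ for large $n$. Consequently,
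if $\delta'\le\omega$, every deterministic unit vector $x$ with at most $\delta'n$
nonzero coordinates satisfies
\[
\E\langle x,Px\rangle\le\omega+\delta'\le2\omega .
\]

The map $H'\mapsto f(H')$ is $(1/t)$-Lipschitz for the Hilbert--Schmidt norm. Thus
$\langle x,Px\rangle$ is an $O(n^{-1/2})$-Lipschitz function of $(g_{ij})$, and
$\PP\{\langle x,Px\rangle>4\omega\}\le e^{-c'n}$, with $c'>0$ independent of $x$
and $\delta'$. For each $\cI\subset[2n]$ of size $\lfloor\delta'n\rfloor$, take a
$1/4$-net of the unit sphere of $\R^\cI$ with at most $9^{\delta'n}$ points. If
$\delta'$ is small, a union bound shows that w.h.p.\ $\|P_\cI\|\le8\omega$ for all
$\cI$ with $|\cI|\le\delta'n$. Since $P^2\preceq P$, it follows that
\[
\|(Py)_\cI\|\le K\|P_\cI\|^{1/2}\le\beta/2 .
\]
With \eqref{eq:Py}, this gives $\|y_\cI\|\le\beta$. Finally, if
$L\ge K/\sqrt{\delta'}$, at most $\delta'n$ coordinates of $y$ exceed $L/\sqrt n$
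in modulus.
\end{proof}

\subsection{Comparison with the Gaussian case}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\tau_1$ and $\delta$ be given by Lemma~\ref{lem:ginibre} for $K$ and
$\gamma/3$. Set
\[
\varrho=\min\{\delta/2,\ \tau_1^2/4\},\qquad
\beta=\min\{\gamma/12,\ \sqrt\varrho/20\},\qquad
\tau=\min\{\beta,\ \tau_2(K,\beta)\},
\]
and take $L$ from Lemma~\ref{lem:deloc}. Consider the deterministic set
\[
\cB=\left\{y\in\frac\beta{\sqrt{2n}}\,\mathbb Z^{2n}:\ \|y\|\le K,\quad
\|y\|_\infty\le\frac L{\sqrt n},\quad\Phi(y)\ge\frac\gamma2\right\}.
\]
Its cardinality is at most $e^{C_0n}$, with $C_0$ independent of $n$. Let
$\ell(x)=x^2/(1+x^2/L^2)$, and define
\[
h_y=\sum_{j=1}^{2n}\ell\big(\sqrt n\,(Hy)_j\big),\qquad
\cE=\frac1n\inf_{y\in\cB}h_y .
\]
We first show that $\cE>\varrho/2$ w.h.p. In doing so we may assume that
$\cB\ne\emptyset$.

\textbf{Step 1: Gaussian entries.}
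Suppose that $y\in\cB$ and $h_y\le\varrho n$. Let $\cJ$ be the set of $j\in[n]$
for which the coordinates $j$ and $n+j$ of $\sqrt n\,Hy$ both lie in $[-L,L]$. We
have $\ell(x)\ge x^2/2$ on this interval and $\ell\ge L^2/2$ outside it. Hence
\[
|\cJ^c|\le\frac{2\varrho n}{L^2}\le\delta n,\qquad
\|(Hy)_{[\cJ]}\|^2\le2\varrho\le\tau_1^2,\qquad
\|y_{[\cJ^c]}\|^2\le\frac{2|\cJ^c|L^2}n\le4\varrho\le\tau_1^2 .
\]
On the event of Lemma~\ref{lem:ginibre}, this forces $\Phi(y)\le\gamma/3$, which
is false on $\cB$. So $\cE>\varrho$ w.h.p.\ when $\xi$ is Gaussian.

\textbf{Step 2: general entries.}
Let $b=4C_0/\varrho$ and
\[
F=-\frac1{bn}\log\sum_{y\in\cB}e^{-bh_y},\qquad\text{so that}\qquad
\cE-\varrho/4\le F\le\cE .
\]
The variable $A_{ij}$ enters only two of the numbers $\sqrt n\,(Hy)_l$. It does so
linearly, with coefficients $-u_j$ and $-v_i$, whose moduli are at most
$L/\sqrt n$. The first three derivatives of $\ell$ are bounded. Writing $\partial$
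for $\partial/\partial A_{ij}$, we get $|\partial^ph_y|\le Cn^{-p/2}$ for
$p=1,2,3$, uniformly in $y\in\cB$ and in $A$. Differentiating $F$ expresses
$n\,\partial^pF$ as a sum of products of Gibbs averages of these derivatives, of
total order $p$. Thus $|\partial^pF|\le Cn^{-1-p/2}$ for $p=1,2,3$.

Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\varrho/2]$ and to
$0$ on $[3\varrho/4,\infty)$. Then $|\partial^3\varphi(F)|\le Cn^{-5/2}$. Replace
the $n^2$ variables $A_{ij}$ one at a time by independent standard Gaussian
variables. The first two moments agree and the third absolute moments are finite.
By Taylor's formula, each replacement changes $\E\varphi(F)$ by $O(n^{-5/2})$.
Using Step 1,
\[
\PP\{\cE\le\varrho/2\}\le\E\varphi(F)
\le\PP_{\mathrm{Gauss}}\{\cE\le\varrho\}+O(n^{-1/2})\xrightarrow[n\to\infty]{}0 .
\]

\textbf{Step 3: conclusion.}
Work on the event where $\cE>\varrho/2$, $\|H\|\le4$ and the conclusion of
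Lemma~\ref{lem:deloc} holds. Suppose that $\|y\|\le K$, $\|Hy\|\le\tau$ and
$\Phi(y)>\gamma$. Set to zero the coordinates of $y$ of modulus larger than
$L/\sqrt n$, and round the others toward zero to multiples of $\beta/\sqrt{2n}$.
The resulting vector $y'$ satisfies $\|y-y'\|\le2\beta$. Hence
$\Phi(y')\ge\gamma-6\beta\ge\gamma/2$, and $y'\in\cB$. Since $\ell(x)\le x^2$,
\[
\cE\le\|Hy'\|^2\le(\tau+8\beta)^2\le81\beta^2<\varrho/2 ,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:radius}}\label{sec:radius}

\subsection{Reduction to a deterministic sequence}
Suppose that the theorem fails for some $\gamma>0$. Then there are numbers
$\mu_k=1+\varepsilon_k$ with $\varepsilon_k\downarrow0$, and for each $k$ a law of
$\xi$, such that the probability that the stated inequalities fail at $\mu_k$ does
not tend to zero with $n$. By Lemma~\ref{lem:smin} and Theorem~\ref{thm:gauss}, we
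can pick for each $k$ a size $n_k$ and a realization $X_k$ for which they fail,
and which has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} We have $|\smin(z-X_k)/s(|z|)-1|\le1/k$ whenever
$|z|\ge1+\varepsilon_k/2$. The second least singular value of $\mu_k-X_k$ is at
most $(1+1/k)s(\mu_k)$.
\item\label{P2} For every $j\le k$, the matrix $X_k$ satisfies the implication of
Theorem~\ref{thm:gauss} with parameters $j$, $1/j$ and $\tau(j,1/j)$.
\end{enumerate}
From now on we drop the index $k$, and all limits are taken as $k\to\infty$. Put
$c_\R=2/\pi$ and $c_\C=\pi/4$. We shall reach a contradiction by proving that
\begin{equation}\label{eq:goal}
\liminf\frac{r_n^{\mathbb K}(\mu)}{s(\mu)}\ge\frac1{c_{\mathbb K}},\qquad
\limsup\frac{\widehat r_n(\mu)}{s(\mu)}\le\frac1{c_\R},\qquad
\limsup\frac{r_n^\C(\mu)}{s(\mu)}\le\frac1{c_\C}.
\end{equation}
Every argument below applies to an arbitrary subsequence, so we may extract
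further subsequences when needed. Write $R(z)=(z-X)^{-1}$.

\begin{lem}\label{lem:limit}
Let $z\to1$ with $|z|\ge\mu$, and let $\sigma=\|R(z)\|$. Let
$u,u',v,v'\in\C^n$ be bounded, with
\[
\|(z-X)u\|+\|(z-X)u'\|+\|(z-X)^*v\|+\|(z-X)^*v'\|=O(1/\sigma).
\]
Then, along a subsequence, the empirical law of the points
$\sqrt n\,(u_j,u'_j,v_j,v'_j)$, $j\in[n]$, converges weakly and with its second
moments to the law of a centered Gaussian vector $(U,U',V,V')$ of $\C^4=\R^8$.
Moreover, $(U,U')$ is independent of $(V,V')$.
\end{lem}

\begin{proof}
Put $t=|z|-1$. By \ref{P1}, $\sigma$ is of order $t^{-3/2}$. Thus
$\sigma t\to\infty$, and in particular $\sigma\to\infty$.

Let $w^1,\dots,w^8$ be the real and imaginary parts of $u,u',v,v'$, and pass to a
subsequence along which their Gram matrix converges to some $\Sigma$. Since
$z\to1$ and $X$ is real, any fixed real linear combination $w$ of the $w^l$ has
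the form $w=\tilde u+\tilde v$, where $\tilde u,\tilde v$ are real and bounded,
$\|\tilde u-X\tilde u\|\to0$ and $\|\tilde v-X^T\tilde v\|\to0$. By \ref{P2},
$\Phi_n(w)\to0$. L\'evy's continuity theorem gives weak convergence to
$\mathcal N(0,\Sigma)$. The second moments are the entries of the Gram matrix, so
they converge too.

To prove independence, we claim that
\begin{equation}\label{eq:RR}
\|R(z')R(z)\|=O(\sigma/t)=o(\sigma^2)\qquad\text{for }z'\in\{z,\bar z\}.
\end{equation}
Indeed, $R(z')R(z)=(R(z)-R(z'))/(z'-z)$, which is to be read as $-R'(z)$ if
$z'=z$. Also $\|R(\bar z)\|=\sigma$. If $|z'-z|\ge t/4$, the claim is immediate.
Otherwise, note that \ref{P1} gives $\|R\|=O(\sigma)$ on the disk of center $z$
and radius $t/2$. By Cauchy's estimate, $\|R'\|=O(\sigma/t)$ on the disk of radius
$t/4$, and \eqref{eq:RR} follows.

Write $u=R(z)x$ and $v=R(z)^*y$, with $\|x\|,\|y\|=O(1/\sigma)$. Then
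$\bar v=R(\bar z)^*\bar y$, and \eqref{eq:RR} yields
\[
\langle v,u\rangle=\langle y,R(z)^2x\rangle\to0,\qquad
\langle\bar v,u\rangle=\langle\bar y,R(\bar z)R(z)x\rangle\to0 .
\]
Hence the real and imaginary parts of $U$ are uncorrelated with those of $V$. The
same argument applies with $u'$ in place of $u$, or $v'$ in place of $v$.
\end{proof}

Convergence of the second moments gives uniform integrability. Empirical averages
therefore converge for all test functions of at most quadratic growth that are
continuous almost everywhere for the limit law.

\subsection{The lower bounds}
Let $E$ attain the minimum $\eta=r_n^{\mathbb K}(\mu)$. Since $1/c_{\mathbb K}<2$,
we may assume that $\eta\le2s(\mu)$. There are a number $z$ with $\Re z\ge\mu$ and
a unit vector $u$ such that
\[
(z-X)u=Eu .
\]
Put $\sigma=\|R(z)\|$. By \ref{P1} and the monotonicity of $s$,
\begin{equation}\label{eq:sigma}
(1-o(1))\,s(\mu)\le(1-o(1))\,s(|z|)\le1/\sigma\le\eta\le2s(\mu).
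\end{equation}
It follows that $|z|\to1$, hence $z\to1$, and that $\eta=O(1/\sigma)$.

Set $v=R(z)^*u/\sigma$. Then $\|v\|\le1$ and $(z-X)^*v=u/\sigma$, so
Lemma~\ref{lem:limit} applies to $u$ and $v$. Furthermore,
\begin{equation}\label{eq:one}
1=\langle u,R(z)Eu\rangle=\sigma\sum_{j=1}^nE_{jj}\,\bar v_ju_j .
\end{equation}

Suppose that $\mathbb K=\R$. Write $U=U_1+iU_2$ and $V=V_1+iV_2$. Taking real
parts in \eqref{eq:one} and using independence, we obtain
\[
\limsup\frac1{\sigma\eta}\le\E|U_1V_1|+\E|U_2V_2|
=\frac2\pi\sum_{l=1}^2\sqrt{\E U_l^2\;\E V_l^2}\le\frac2\pi ,
\]
by the Cauchy--Schwarz inequality.

Suppose that $\mathbb K=\C$. Then \eqref{eq:one} gives
$\limsup1/(\sigma\eta)\le\E|U|\,\E|V|$. A centered Gaussian variable $Z\in\C$ with
$\E|Z|^2=1$ satisfies $\E|Z|=\E\sqrt{pg_1^2+(1-p)g_2^2}$ for some $p\in[0,1]$,
where $g_1,g_2$ are independent and standard. This is a concave function of $p$,
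symmetric about $1/2$, so it is at most its value $\sqrt\pi/2$ at $p=1/2$. Hence
$\E|U|\,\E|V|\le\pi/4$.

In both cases, \eqref{eq:sigma} now gives the first inequality in
\eqref{eq:goal}.

\subsection{The upper bounds}
Take $z=\mu$, $\sigma=\|R(\mu)\|\sim1/s(\mu)$ and $B=R(\mu)/\sigma$. If
$\mathbb K=\R$, let $u,v$ be the singular vectors used in \eqref{eq:sign}. If
$\mathbb K=\C$, let $(u^1,v^1)$ and $(u^2,v^2)$ be the pairs belonging to the two
least singular values in a real singular value decomposition of $\mu-X$, and set
$u=(u^1+iu^2)/\sqrt2$ and $v=(v^1+iv^2)/\sqrt2$. In both cases $u$ and $v$ are
unit vectors that satisfy the hypothesis of Lemma~\ref{lem:limit}. By \ref{P1},
\begin{equation}\label{eq:Bv}
Bv=u+o(1),\qquad B^*u=v+o(1).
\end{equation}
The limits $U$ and $V$ are standard real Gaussian variables if $\mathbb K=\R$.
They are standard circular ones if $\mathbb K=\C$, because then $u^Tu=v^Tv=0$.
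Thus $\E|U|=\E|V|=\sqrt c$, where $c=c_{\mathbb K}$.

Let $S=\diag\big(\ph(v_j)\overline{\ph(u_j)}\big)$. This is a unitary matrix, and
it agrees with \eqref{eq:sign} in the real case. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:vSu}
\langle v,Su\rangle=\sum_j|u_j||v_j|\longrightarrow c .
\end{equation}
Although $S$ has full rank, it acts between two resolvents as a matrix of rank
one.

\begin{lem}\label{lem:rankone}
We have $\|BSB-c\,uv^*\|\to0$.
\end{lem}

\begin{proof}
Let $x,y$ be arbitrary sequences of unit vectors. Lemma~\ref{lem:limit} applies to
$u$, $u'=Bx$, $v$ and $v'=B^*y$. Since $UV\ne0$ almost surely, along a subsequence
\[
\langle y,BSBx\rangle=\langle v',Su'\rangle\longrightarrow
\E\big[\,\overline{V'}\ph(V)\big]\;\E\big[\,\overline{\ph(U)}\,U'\big].
\]
By Gaussian regression, $U'=aU+a'\overline U+W$, where $a=\E[\overline UU']$ and
$W$ is centered and independent of $U$. In the real case we take $a'=0$. In the
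circular case $\E[\,\overline{\ph(U)}\,\overline U]=0$. In both cases the second
factor above equals $\sqrt c\,\lim\langle u,u'\rangle$. Likewise, the first one
equals $\sqrt c\,\lim\langle v',v\rangle$. By \eqref{eq:Bv},
$\langle u,u'\rangle=\langle v,x\rangle+o(1)$ and
$\langle v',v\rangle=\langle y,u\rangle+o(1)$. Therefore
$\langle y,(BSB-c\,uv^*)x\rangle\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:radius}]
By Lemma~\ref{lem:rankone}, $\|(SB)^2-P\|\to0$, where $P=c\,Suv^*$. The matrix $P$
has rank one and norm $c$, and $\tr P\to c^2>1/3$ by \eqref{eq:vSu}. Its resolvent
\[
(\zeta-P)^{-1}=\frac1\zeta\left(I+\frac P{\zeta-\tr P}\right)
\]
is bounded, uniformly in the dimension, as long as $\zeta$ stays away from $0$ and
$c^2$. Consequently all the eigenvalues of all the matrices on the segment from $P$
to $(SB)^2$ lie within $o(1)$ of $\{0,c^2\}$. By continuity of the spectrum,
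$(SB)^2$ has exactly one eigenvalue near $c^2$, counted with multiplicity.

So $SB$ has exactly one eigenvalue $\nu$ that does not tend to zero, and
$\nu^2\to c^2$. If $\mathbb K=\R$, the matrix $SB$ is real, and uniqueness forces
$\nu$ to be real. Let $x$ be a unit eigenvector for $\nu$. From
$\nu^2x=Px+o(1)$ we see that $x=Su+o(1)$, after multiplying $x$ by a phase. Using
\eqref{eq:Bv} and \eqref{eq:vSu},
\[
\nu=\langle x,SBx\rangle=\langle u,BSu\rangle+o(1)=\langle v,Su\rangle+o(1)
\longrightarrow c .
\]
Finally, let $E=S/(\sigma\nu)$. Then
\[
\det(\mu-X-E)=\det(\mu-X)\,\det(I-SB/\nu)=0,\qquad
\|E\|=(1+o(1))\,\frac{s(\mu)}c .
\]
In the real case $E$ is a positive multiple of $S$. This proves the last two
inequalities in \eqref{eq:goal}, and the theorem.
\end{proof}

\section{Open problems}

\begin{problem}[a fixed stability margin]
Does $\cT_n(\lambda)$ converge for each fixed $\lambda>1$, and to what limit? Our
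argument needs the relevant vectors to be almost fixed by $X$ or $X^T$, which is
the case only as $\lambda\downarrow1$.
\end{problem}

\begin{problem}[a vanishing margin]
How fast may $\lambda$ tend to $1$ with $n$ in Theorem~\ref{thm:turing}? The
natural guess is that the theorem holds whenever $\lambda-1\ge n^{-1/2+\delta}$
with $\delta>0$.
\end{problem}

\begin{problem}[moments]
The fourth moment serves to control operator norms and least singular values. Does
Theorem~\ref{thm:turing} remain true when $\xi$ only has a finite variance?
\end{problem}

\end{document}
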